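# Detecting, locating and estimating the drift of a diffusion at high and low sampling frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion on the $d$-dimensional torus is observed $n$ times with step $h$. Its drift and diffusion matrix are unknown smooth functions, and either may change at unknown times. We find the minimax rates for detecting a drift change, for locating it, and for estimating the drift. The rates hold jointly in $n$ and $h$, from fixed $h$ to arbitrarily small $h$, and no condition such as $nh^2\to0$ is imposed. The proofs rest on a two-sided stability estimate: sampling at step $h$ acts on the coefficients like the filter $(1-h\Delta)^{-1}$.

## 1. Introduction and results

### 1.1 Previous work

Tonaki and Uchida [17] ask how to decide whether, and when, the drift of an ergodic diffusion has changed if the volatility also changes. The conditional mean of an increment depends on both coefficients, so a volatility change can imitate a drift change. Their solution, like the earlier tests and estimators in [8, 16], is parametric and uses high-frequency data. It assumes $nh^2\to0$. A drift change that coincides with the volatility change is invisible to their test statistics and needs a separate argument.

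Without these assumptions the question contains a basic inverse problem: recover the drift from a discrete sample when the volatility is unknown. Write $T=nh$. For an $s$-smooth drift, the best results I know are the following.

- With continuous or sufficiently frequent observations the rate is $T^{-s/(2s+d)}$ [6, 10]. Recent multivariate bounds for discrete data have an additional term of order $h$ in the squared risk [11, 12].
- For fixed $h$ and $d=1$, Gobet, Hoffmann and Reiß [5] found the minimax rate $n^{-s/(2s+5)}$.
- For fixed $h$ and $d\ge2$, Nickl [9] and Alberti, Barnes, Jambhale and Nickl [1] treat reflected diffusions with generator $\nabla\cdot(\mathsf a\nabla)$, where $\mathsf a\in H^\beta$ is one scalar function. They prove Lipschitz stability, the minimax rate for the transition operator, and the upper bound $n^{-(\beta-1)/(2\beta+2+d)}$ for $\mathsf a$. They do not determine the minimax rate for a coefficient. The lack of low-frequency minimax rates for $d\ge2$ is noted in [4].
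- Chorowski [3] estimates a scalar volatility optimally in the two extreme regimes, and raises the question of joint asymptotics in $h$ and $T$.

This paper solves the joint problem for the drift in every dimension, together with the two change point problems. Drift and diffusion matrix are both nonparametric, and non-reversible diffusions are included.

### 1.2 Model

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carry normalised Lebesgue measure, and let $\|\cdot\|$ be the $L^2$ norm. For a symmetric matrix field $a$ and a vector field $b$, put $\theta=(a,b)$ and
$$L_\theta=a:\nabla^2+b\cdot\nabla .$$
This is linear in $\theta$. For $a>0$ it generates $dX_t=b(X_t)\,dt+\sqrt{2a(X_t)}\,dW_t$, with semigroup $P^\theta_t$.

Fix an integer $s\ge 2d+6$ and constants $R>0$, $\lambda\in(0,1)$. With $\theta_\circ=(I,0)$, let
$$\Theta_{\rm all}=\{\theta:\ \|\theta-\theta_\circ\|_{H^s}\le R,\ a\ge\lambda I\}.$$
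Let $\Theta_{\rm rev}$ consist of its reversible elements, those for which $a^{-1}(b-\operatorname{div}a)$ is the gradient of a periodic function. We take $0<h\le\bar h$ and work in either of two settings.

- **(A)** $\Theta=\Theta_{\rm all}$, and $\bar h$ is a sufficiently small constant depending only on $d,s,R,\lambda$.
- **(B)** $\Theta=\Theta_{\rm rev}$, and $\bar h<\infty$ is arbitrary.

Both allow $h$ to be fixed. Some bound on $h$ is necessary in (A) because of aliasing (compare [14]): $\theta_\circ$ and $(I,(2\pi/h,0,\dots,0))$ have the same $P_h$.

Fix $\eta\in(0,1/4]$. A *configuration* consists of times $0=\tau_0<\dots<\tau_{m+1}=T$ with gaps at least $\eta T$, and parameters $\theta_j=(a_j,b_j)\in\Theta$ in force on $[\tau_j,\tau_{j+1})$. All of these, including $m\ge0$, are unknown. At each $\tau_j$ the drift, the volatility or both may change. We observe $X_0,X_h,\dots,X_{nh}$. The law of $X_0$ is arbitrary and does not depend on the configuration.

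**All limits are along arbitrary sequences $(n,h)$ with $h\le\bar h$ and $T\to\infty$.** The symbols $O_P$ and $o_P$ are uniform over configurations. Constants $c,C$ depend only on $d,s,R,\lambda,\eta,\bar h$.

### 1.3 Results

Define the Hilbert norm $\|v\|_h=\|(1-h\Delta)^{-1}v\|$.

**Theorem 1 (stability).** There is a finite vector $f$ of trigonometric functions such that $G_\theta=h^{-1}(P_h^\theta f-f)$ satisfies
$$c\|\theta-\theta'\|_h\le\|G_\theta-G_{\theta'}\|\le C\|\theta-\theta'\|_h$$
for all $\theta,\theta'\in\Theta$ and $0<h\le\bar h$.

The three minimax rates are
$$r=T^{-\frac{s}{2s+d}}+\Big(\frac{T}{h^2}\Big)^{-\frac{s}{2s+d+4}},\qquad 
\rho=T^{-\frac{2s}{4s+d}}+\Big(\frac{T}{h^2}\Big)^{-\frac{2s}{4s+d+8}},\qquad 
\ell(\kappa)=\frac{(1+h\kappa^{-2/s})^2}{\kappa^2}.$$

**Theorem 2 (estimation).** Suppose there is no change. There is an estimator with $\|\hat\theta-\theta\|=O_P(r)$. Conversely,
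$$\liminf\ \inf_{\hat b}\ \sup_{\theta\in\Theta}P\big(\|\hat b-b\|\ge cr\big)\ge\tfrac12 .$$

Next consider testing
$$H_0:\ b_0=\dots=b_m\qquad\text{against}\qquad H_1:\ \max_j\|b_j-b_{j-1}\|\ge\kappa .$$
The volatility may change under both hypotheses. Let $\mathcal R(\kappa)$ be the infimum, over all tests, of the sum of the two worst-case error probabilities.

**Theorem 3 (detection).**

(a) If $\kappa/\rho\to\infty$, then $\mathcal R(\kappa)\to0$. If $\kappa/\rho\to0$, then $\mathcal R(\kappa)\to1$.

(b) Suppose the drifts lie in a set on which $\|b-b'\|_{H^1}\le C_1\|b-b'\|$, for example a finite-dimensional linear family. Then $\mathcal R(\kappa)\to0$ whenever $\sqrt T\kappa\to\infty$, although the volatility remains nonparametric.

**Theorem 4 (localisation).** Suppose each drift jump $\|b_j-b_{j-1}\|$ is either $0$ or at least $\kappa$, and $\kappa/r\to\infty$. There is a procedure which, with probability tending to one, returns exactly one point $\hat\tau_j$ for each drift change and no other points. It satisfies
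$$|\hat\tau_j-\tau_j|=O_P\big(\|\theta_j-\theta_{j-1}\|_h^{-2}\big)=O_P(\ell(\kappa)).$$
If also $\kappa\to0$, then eventually every estimator errs by at least $c\,\ell(\kappa)$ with probability at least $1/3$, for some such configuration with a single change.

The theorems have three consequences.

1. The rate $T^{-s/(2s+d)}$ is attainable **if and only if $nh^{1+s+d/2}=O(1)$**. The corresponding condition for detection is $nh^{1+s+d/4}=O(1)$. For a given $n$, the best step for estimation is $h\asymp n^{-2/(2s+d+2)}$.
2. For fixed $h$, the minimax rate for the drift is $n^{-s/(2s+d+4)}$. For $d=1$ this is the rate of [5].
3. In setting (A) with $d\ge2$, all the lower bounds hold even if $a\equiv I$ is known (Proposition 9). An unknown and changing volatility then costs nothing in rate.

The state space here is periodic, as in [4, 10], whereas [17] works on $\mathbb R^d$. I have not optimised the condition on $s$, and the procedures use the class constants. No optimality is claimed for the estimator of $a$.

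## 2. Stability

The following standard facts hold uniformly over $\Theta_{\rm all}$. Write $L=L_\theta$ and $P_t=P^\theta_t$.

**(F1)** The transition density at time 1 lies in $[c,C]$ [2]. By Doeblin's argument there is an invariant density $\mu\in[c,C]$, and
$$\|P_t\phi-\mu(\phi)\|_{L^p}\le Ce^{-ct}\|\phi\|_{L^p}\qquad(p=2,\infty).$$

**(F2)** $P_t$ is an analytic semigroup on $L^2$ whose generator has domain $H^2$, and $\|LP_t\|_{L^2\to L^2}\le C/t$ for $t\le1$ [13, §7.2]. By (F1), this bound holds for all $t>0$.

**(F3)** For $0\le j\le s$ and $v\in H^2$,
$$\|v\|_{H^{j+2}}\asymp\|Lv\|_{H^j}+\|v\|_{H^j},$$
and one side is finite if the other is. For $j=0$ the same holds for the adjoint $L^*$. This is elliptic regularity. The commutators that arise on differentiating the equation are of lower order because $s>d/2+1$.

**(F4)** $\sup_t\|P_t\|_{H^j\to H^j}\le C$ for $0\le j\le s+2$. This follows from (F3) and $LP_t=P_tL$, with interpolation for $j=1$.

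For $0\le t\le h$ define $M_t=h^{-1}\int_0^tP_{t'}\,dt'$.

**Lemma 5.** For $v\in L^2$,
$$\|\phi v\|_h\le C\|\phi\|_{C^2}\|v\|_h,\qquad \|M_tv\|\le C\|v\|_h,\qquad \|M_hv\|\ge c\|v\|_h .$$

*Proof.* We have $\|(1-h\Delta)g\|\asymp\|g\|+h\|g\|_{H^2}$. Multiplication by $\phi$ is bounded in this norm by $C\|\phi\|_{C^2}$, and $\|\cdot\|_h$ is its dual norm. This gives the first bound.

The resolvent $(1-hL)^{-1}=\int_0^\infty e^{-t}P_{ht}\,dt$ is uniformly bounded on $L^2$, and so is its adjoint. With (F3) this gives
$$\|(1-hL^*)g\|\asymp\|g\|+h\|L^*g\|\asymp\|(1-h\Delta)g\|.$$
By duality, $y=(1-hL)^{-1}v$ satisfies $\|y\|\asymp\|v\|_h$. The second bound now follows from
$$M_tv=M_ty+(I-P_t)y.$$

Put $z=M_hv$. Then $M_hy=(1-hL)^{-1}z$ and $(I-P_h)y=z-M_hy$ both have norm at most $C\|z\|$. For an integer $j\ge1$ write
$$y=(I-P_{jh})y+P_{jh}M_hy+P_{jh}(I-M_h)y .$$
The first two terms have norm at most $Cj\|z\|$. By (F2), the third has norm at most
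$$\sup_{t\le h}\|(P_{jh}-P_{jh+t})y\|\le C\|y\|/j.$$
A large fixed $j$ gives $\|y\|\le C\|z\|$. ∎

Put $q=\lfloor d/2\rfloor+5$. Then $H^q\subset C^4$, $q+2\le s$ and $q+d/2<s$. For any coefficient pair $u\in L^2$, Lemma 5 gives
$$\|L_u\phi\|_h\le C\|\phi\|_{H^q}\|u\|_h. \tag{1}$$
For $\phi\in H^{s+2}$ define
$$A^\phi_{\theta,\theta'}u=\frac1h\int_0^hP^\theta_tL_uP^{\theta'}_{h-t}\phi\,dt .$$
Duhamel's formula says
$$h^{-1}(P^\theta_h-P_h^{\theta'})\phi=A^\phi_{\theta,\theta'}(\theta-\theta'). \tag{2}$$

**Lemma 6.** If $\|\phi\|_{H^{s+2}}\le1$, then
$$\|A^\phi_{\theta,\theta'}u-M_hL_u\phi\|\le Ch\|u\|_h,\qquad \|A^\phi_{\theta,\theta'}u\|\le C\|u\|_h, \tag{3}$$
$$\|(A^\phi_{\theta,\theta'}-A^\phi_{\theta,\theta''})u\|\le C\|\theta'-\theta''\|_{H^q}\|u\|_h. \tag{4}$$

*Proof.* Insert $P^{\theta'}_{t}\phi=\phi+\int_0^tP^{\theta'}_{t'}L_{\theta'}\phi\,dt'$ and use Fubini's theorem:
$$A^\phi_{\theta,\theta'}u=M_hL_u\phi+\int_0^hM_{h-t}L_uP_t^{\theta'}L_{\theta'}\phi\,dt .$$
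Lemma 5, (1) and (F4) give (3). With $\delta=\theta'-\theta''$,
$$P_t^{\theta'}L_{\theta'}\phi-P_t^{\theta''}L_{\theta''}\phi=P_t^{\theta'}L_\delta\phi+\int_0^tP^{\theta'}_{t'}L_\delta P^{\theta''}_{t-t'}L_{\theta''}\phi\,dt' .$$
Since $H^q$ is an algebra and $q+2\le s$, this has $H^q$ norm at most $C\|\delta\|_{H^q}$. Lemma 5 and (1) now give (4). ∎

Let $f$ list the real trigonometric basis functions with frequencies $|k|\le N$, and write $A_{\theta,\theta'}=A^f_{\theta,\theta'}$. By (2), the next proposition implies Theorem 1.

**Proposition 7.** There is $N$ such that $c\|u\|_h\le\|A_{\theta,\theta'}u\|\le C\|u\|_h$ for all $\theta,\theta'\in\Theta$, $h\le\bar h$ and $u\in L^2$.

*Proof.* The upper bound is in (3).

Call a finite family $\phi_l\in H^{s+2}$ a *frame* if the vectors $\mathcal J_l=(\nabla^2\phi_l,\nabla\phi_l)$ span $\mathrm{Sym}_d\times\mathbb R^d$ at every point. Then $\Gamma=\sum_l\mathcal J_l\otimes\mathcal J_l$ is invertible everywhere, and
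$$u=\sum_l(L_u\phi_l)\,\Gamma^{-1}\mathcal J_l.$$
The multipliers $\Gamma^{-1}\mathcal J_l$ are $C^2$. Lemma 5 therefore gives, with a constant $C'$ depending on the frame,
$$\|u\|_h\le C'\sum_l\|M_hL_u\phi_l\|. \tag{5}$$

*Setting (A).* The functions with $|k|\le2$ form a frame. Indeed, for each $x$ their span contains $y\mapsto\sin(y_i-x_i)$ and $y\mapsto\sin(y_i-x_i)\sin(y_j-x_j)$. Combining (5) and (3), with the constants valid for $h\le1$, gives
$$\|u\|_h\le C\|A_{\theta,\theta'}u\|+Ch\|u\|_h.$$
Choose $\bar h\le\min(1,1/(2C))$.

*Setting (B).* We apply $A^\phi$ to eigenfunctions, as in [9], and use several of them, as in [1]. Fix $\theta'\in\Theta_{\rm rev}$. The operator $L_{\theta'}$ is self-adjoint in $L^2(\mu_{\theta'})$ with compact resolvent. By (F3), its eigenfunctions lie in $H^{s+2}$, and their span is dense in $H^{2j}$ whenever $2j\le s+2$. The span is thus dense in $C^2$. By compactness of the torus, finitely many eigenfunctions $\phi_l$ form a frame. Let $-\nu_l\le0$ be their eigenvalues.

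For any $\theta\in\Theta_{\rm rev}$,
$$A^{\phi_l}_{\theta,\theta'}u=\Big(\frac1h\int_0^he^{-\nu_l(h-t)}P_t^\theta\,dt\Big)L_u\phi_l .$$
The spectral theorem in $L^2(\mu_\theta)$ gives $\|A^{\phi_l}_{\theta,\theta'}u\|\ge ce^{-\nu_l\bar h}\|M_hL_u\phi_l\|$. Hence (5) yields
$$\sum_l\|A^{\phi_l}_{\theta,\theta'}u\|\ge c(\theta')\|u\|_h\qquad\text{for all }\theta\in\Theta_{\rm rev},\ h\le\bar h,\ u\in L^2 .$$
By (3), this persists with half the constant if the $\phi_l$ are replaced by trigonometric polynomials sufficiently close in $H^{s+2}$. By (4), it then persists with a quarter of the constant on an $H^q$-neighbourhood of $\theta'$. Finally, $\Theta_{\rm rev}$ is compact in $H^q$, so a finite subcover gives a single $N$ and a single constant. ∎

## 3. Estimation

Let $\Pi_K$ be the projection onto frequencies $|k|\le K$, and put $w_K=1+hK^2$. Splitting at frequency $K$ gives
$$\|v\|\le w_K\|v\|_h+K^{-s}\|v\|_{H^s}. \tag{6}$$
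For $(\upsilon_1,\upsilon_2,\upsilon_3)=(d/2,d/4,0)$, define $K_j$ and $\epsilon_j$ by
$$\epsilon_j=K_j^{-s}/w_{K_j}=K_j^{\upsilon_j}/\sqrt T .$$
Then $K_j\to\infty$ and eventually $K_j\le T^{1/(2s)}$. Moreover $K_1^{-s}\asymp r$, $K_2^{-s}\asymp\rho$ and $\epsilon_3=T^{-1/2}$.

The function $G=G_\theta$ satisfies $G=M_hLf$ and $hLG=(P_h-I)Lf$. By (F3) and (F4), $\|G\|_{H^s}+h\|G\|_{H^{s+2}}\le C$. Therefore
$$\|G-\Pi_KG\|\le CK^{-s}/w_K,\qquad\|G\|_\infty+\|\Pi_KG\|_\infty\le C. \tag{7}$$

A *sample* will mean $n'\asymp n$ consecutive transitions of the stationary chain with parameter $\theta$. Write $x_i=X_{ih}$ and
$$Y_i=h^{-1}\big(f(x_{i+1})-f(x_i)\big)=G(x_i)+e_i .$$
The $e_i$ are martingale differences. By Itô's formula their conditional second moments are at most $C/h$. Together with (F1), this gives
$$\operatorname{Var}\Big(\frac1{n'}\sum_i\phi(x_i)\Big)+E\Big|\frac1{n'}\sum_i\phi(x_i)e_i\Big|^2\le \frac{C\|\phi\|^2}{T}. \tag{8}$$
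Let $\hat G_K$ be the least squares fit of the $Y_i$ by trigonometric polynomials in $x_i$ with frequencies $|k|\le K$. Set it to zero if the Gram matrix is singular.

**Lemma 8.** For $K=K_j$ we have $\hat G_K-G=\beta+\xi+\zeta$, where:

- $\beta$ is deterministic and $\|\beta\|\le C\epsilon_j$;
- $E\xi=0$, $E\|\xi\|^2\le CK^d/T$, and $E\langle\xi,\phi\rangle^2\le C\|\phi\|^2/T$ for all $\phi$;
- $\|\zeta\|=o_P(T^{-1/2})$.

*Proof.* Work with one coordinate of $Y$ at a time. Let $\boldsymbol\phi$ be the vector of the $O(K^d)$ orthonormal trigonometric basis functions, and identify polynomials with their coefficient vectors. Put
$$\hat\Sigma=\frac1{n'}\sum_i\boldsymbol\phi(x_i)\boldsymbol\phi(x_i)^\top,\qquad Z=\frac1{n'}\sum_i\boldsymbol\phi(x_i)\big(e_i+(G-\Pi_KG)(x_i)\big).$$
The matrix $\Sigma=E\hat\Sigma$ has spectrum in $[c,C]$. By (8), $\hat\Sigma-\Sigma=O_P(K^dT^{-1/2})=o_P(1)$ in Frobenius norm. So with probability tending to one, $\hat G_K=\Pi_KG+\hat\Sigma^{-1}Z$.

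By (7) and (8), $|EZ|\le C\epsilon_j$ and $\operatorname{Cov}Z\le (C/T)I$. Take
$$\beta=\Pi_KG-G+\Sigma^{-1}EZ,\qquad\xi=\Sigma^{-1}(Z-EZ).$$
The remainder is $(\hat\Sigma^{-1}-\Sigma^{-1})Z=O_P(K^{3d/2}/T)$. This is $o_P(T^{-1/2})$, since $K^{3d/2}\le T^{3/8}$. ∎

**The pilot estimator.** Choose $\hat\theta$ from a fixed countable dense subset of $\Theta$ so as to minimise $\|G_{\hat\theta}-\hat G_{K_1}\|$ up to $1/T$. Lemma 8 gives $\|G_{\hat\theta}-G_\theta\|=O_P(\epsilon_1)$. Theorem 1, (6) and interpolation then give
$$\|\hat\theta-\theta\|_h=O_P(\epsilon_1),\qquad\|\hat\theta-\theta\|=O_P(K_1^{-s}),\qquad\|\hat\theta-\theta\|_{H^q}=O_P(K_1^{q-s}). \tag{9}$$
By (F1), the second half of a record without changes is within $o(1)$ in total variation of a stationary sample. This proves the upper bound in Theorem 2.

**A one-step correction.** Since $\rho=o(r)$, the pilot is not accurate enough for testing. We correct it by one Newton step, in the manner of Le Cam.

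By Proposition 7, $A=A_{\hat\theta,\hat\theta}$ extends to the completion $\mathcal H$ of $L^2$ under $\|\cdot\|_h$. It has a left inverse $B=(A^*A)^{-1}A^*:L^2\to\mathcal H$ of norm at most $C$. Compute $\hat G_{K_j}$ from an independent sample and set
$$\tilde\theta=\hat\theta+B(\hat G_{K_j}-G_{\hat\theta}).$$
By (2),
$$\tilde\theta-\theta=B(\hat G_{K_j}-G_\theta)+B(A_{\hat\theta,\theta}-A_{\hat\theta,\hat\theta})(\theta-\hat\theta).$$
By (4) and (9), the last term is $O_P(K_1^{q-s}\epsilon_1)$ in $\mathcal H$. This is $o_P(T^{-1/2})$ because $s>q+d/2$. The drift component of $\tilde\theta$ therefore has the form
$$\tilde b=b+\tilde\beta+\tilde\xi+\tilde\zeta,\qquad\|\tilde\beta\|_h\le C\epsilon_j,\qquad\|\tilde\zeta\|_h=o_P(T^{-1/2}). \tag{10}$$
Conditionally on the pilot, $\tilde\beta$ is deterministic, $\tilde\xi$ is centred, and
$$E\|\tilde\xi\|_h^2\le CK_j^d/T,\qquad E\langle\tilde\xi,\phi\rangle_h^2\le C\|\phi\|_h^2/T. \tag{11}$$

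## 4. Detection: upper bounds

Let $n'=\lfloor\eta n/60\rfloor$. Divide the record into consecutive blocks, each made of six pieces of $n'$ transitions, and discard the remainder. The number of blocks is bounded, and every regime lasts at least ten block lengths. Call a block *clean* if its interior contains no change point. Of any two adjacent blocks, at least one is clean.

Use only the second, fourth and sixth pieces of each block. In a clean block, each of these is preceded by a gap of length of order $T$ in the same regime. By (F1) and the Markov property, we may treat all these pieces of clean blocks as independent samples, at a cost $o(1)$ in total variation.

In block $l$, compute the pilot $\hat\theta_l$ from the second piece. From the fourth and sixth pieces compute corrected estimators $\tilde b_l'$ and $\tilde b_l''$ with $j=2$. Define
$$\mathcal T_{ll'}=\big\langle\tilde b_l'-\tilde b_{l'}',\ \tilde b_l''-\tilde b_{l'}''\big\rangle_h .$$
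Suppose $l$ and $l'$ are clean and their drifts differ by $\delta$. Insert (10) and condition on the pilots. By (11):

- the inner product of two independent noise terms $\tilde\xi$ has second moment at most $CK_2^d/T^2=C\epsilon_2^4$;
- the inner product of a noise term with $\delta$ or with a bias term is $O_P\big(T^{-1/2}(\|\delta\|_h+\epsilon_2)\big)$;
- the inner product of a noise term with a remainder $\tilde\zeta$ is $o_P(K_2^{d/2}/T)=o_P(\epsilon_2^2)$.

The Cauchy–Schwarz inequality handles the other terms. Thus
$$\mathcal T_{ll'}=\|\delta\|_h^2+O_P\big(\epsilon_2\|\delta\|_h+\epsilon_2^2\big).$$
If $\|\delta\|\ge\kappa$ and $\kappa/\rho\to\infty$, then (6) gives $\|\delta\|_h\ge c(\kappa/\rho)\epsilon_2$.

Say that two blocks *differ* if $\mathcal T_{ll'}>(\kappa/\rho)\epsilon_2^2$. With probability tending to one, clean blocks with equal drifts do not differ, and clean blocks with $\|\delta\|\ge\kappa$ do.

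Reject $H_0$ if there are $l,l'$ such that each of the blocks $l,l+1$ differs from each of $l',l'+1$. One of these four comparisons is always between clean blocks, so under $H_0$ the rejection probability tends to zero. Every regime contains two adjacent clean blocks, so under $H_1$ it tends to one. This proves the first assertion of Theorem 3(a).

For part (b), use $j=3$ and put $\Pi=\Pi_{2C_1}$. This projection has fixed finite rank, so (10) and (11) give $\|\Pi(\tilde b-b)\|=O_P(T^{-1/2})$. The assumption on the drifts gives $\|\Pi\delta\|\ge\|\delta\|/2$. Say now that two blocks differ if $\|\Pi(\tilde b_l'-\tilde b_{l'}')\|>\kappa/4$, and use the same rejection rule. ∎

## 5. Localisation: upper bound

**Coarse step.** Flag block $l$ if the pilot drift of each of the blocks $l-2,l-1$ is at distance more than $\kappa/2$ from that of each of $l+1,l+2$. By (9), with probability tending to one all clean pilots have error below $\kappa/4$.

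On this event, a block containing a drift change is flagged. Conversely, if $l$ is flagged, comparing a clean block on each side shows that a drift change lies in the union of blocks $l-1,l,l+1$. Flags due to the same change are therefore at most 3 apart, and flags due to different changes are at least 7 apart. Keep one flag from each cluster.

**Refinement.** The number of blocks is bounded. It therefore suffices to treat a deterministic $l$ whose window, the union of blocks $l-1,l,l+1$, contains a drift change $\tau$.

Let $\theta_\pm$ be the parameters on the two sides, with invariant laws $\mu_\pm$. Put $G_\pm=G_{\theta_\pm}$ and $\omega=\|G_+-G_-\|$. Theorem 1 and (6) give
$$\omega\asymp\|\theta_+-\theta_-\|_h\ge c(\kappa/r)\epsilon_1.$$
Let $g_\pm=G_{\hat\theta_{l\pm3}}$ and $g=g_+-g_-$. For transitions in the window put
$$U_i=h\,g(x_i)\cdot\big(Y_i-\tfrac12(g_++g_-)(x_i)\big).$$
Let $\hat k$ minimise $k\mapsto\sum_{i<k}U_i$ over the window, and set $\hat\tau=h\hat k$.

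The blocks $l\pm2$ act as gaps, so we may again treat $g_\pm$ as independent of the window. By (9), $\|g_\pm-G_\pm\|=o_P(\omega)$. Condition on values with $\|g_\pm-G_\pm\|\le c_1\omega$, where $c_1$ is small. On either side of $\tau$,
$$U_i=h\varphi_\pm(x_i)+h\,g(x_i)\cdot e_i,\qquad\varphi_\pm=\pm\tfrac12|g|^2+g\cdot(G_\pm-g_\pm).$$
By (F1) and (7),
$$\pm\mu_\pm(\varphi_\pm)\ge c\omega^2,\qquad\|\varphi_\pm\|\le C\omega,\qquad\|\varphi_\pm\|_\infty\le C.$$

We claim that for any run of transitions of duration at most $t$ on one side of $\tau$,
$$E\max_{k,k'}\Big|\sum_{k\le i<k'}\big(U_i-h\mu_\pm(\varphi_\pm)\big)\Big|^2\le C(1+t\omega^2), \tag{12}$$
where the maximum is over subruns.

By (F1), the law of $X$ at the start of the run is at most $C\mu_\pm$, so we may assume stationarity. Drop the sign and put
$$\chi=h\sum_{j\ge0}P_{jh}(\varphi-\mu(\varphi)).$$
Then $\|\chi\|\le C\omega$, $\|\chi\|_\infty\le C$ and $\chi-P_h\chi=h(\varphi-\mu(\varphi))$. Up to bounded boundary terms, the sum in (12) is a sum of the martingale differences
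$$\chi(x_{i+1})-P_h\chi(x_i)+h\,g(x_i)\cdot e_i.$$
Their variances are at most $Ch\omega^2$, because in $L^2(\mu)$
$$\|\chi\|^2-\|P_h\chi\|^2\le2\|\chi\|\,\|\chi-P_h\chi\|\le Ch\omega^2.$$
Doob's inequality proves (12).

Put $k_-=\lfloor\tau/h\rfloor$ and $k_+=\lceil\tau/h\rceil$. If $\hat k>k_+$, then $\sum_{k_+\le i<\hat k}U_i\le0$. If $\hat k<k_-$, then $\sum_{\hat k\le i<k_-}U_i\ge0$. In both cases the sign is opposite to that of the stationary mean. So for large $\Lambda$ and $t\ge\Lambda\omega^{-2}$, (12) gives
$$P(t\le|\hat\tau-\tau|<2t)\le C/(t\omega^2).$$
Summing over $t=2^j\Lambda\omega^{-2}$ gives $P(|\hat\tau-\tau|\ge\Lambda\omega^{-2})\le C/\Lambda$.

Finally, (6) with $K=(4R/\kappa)^{1/s}$ gives $\omega^{-2}\le C\ell(\kappa)$. ∎

## 6. Lower bounds

Let $\mathcal I=\mathbb Z^d\cap[K,2K]^d$, so that $|\mathcal I|\asymp K^d$. Write $w=w_K$, and let $E_\circ$ denote expectation under $\theta_\circ$.

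**Proposition 9.** There is $c_0>0$ such that, for all large $K$ and all $h\le\bar h$, there is a family $\theta^\alpha=(a^\alpha,b^\alpha)\in\Theta_{\rm rev}$ with the following properties. It is indexed by $\alpha\in\mathbb R^{\mathcal I}$ with $|\alpha|\le c_0K^{-s}$, and $\theta^0=\theta_\circ$.

(i) $\|b^\alpha-b^{\alpha'}\|\ge|\alpha-\alpha'|-CK^{-s-1}$.

(ii) There are numbers $\gamma_k\in[0,C]$ such that the following holds for every $t\in h\mathbb N$ and every starting point. In an experiment at least as informative as $(X_0,X_h,\dots,X_t)$, the likelihood ratios $Z_\alpha$ with respect to $\theta_\circ$ satisfy
$$E_\circ Z_\alpha Z_{\alpha'}\le\Big(1+\frac CK\Big)\exp\Big\{\frac t{w^2}\Big(\sum_k\gamma_k\alpha_k\alpha_k'+CK^{-2s-d/2-1}\Big)\Big\}.$$

If $d\ge2$, there is also such a family in $\Theta_{\rm all}$ with $a^\alpha\equiv I$.

*Proof.* Put $\sigma=K^{d/2-s}$ and
$$\psi(x)=K^{-2}\sum_{k\in\mathcal I}\alpha_k\sqrt2\cos(k\cdot x).$$
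Then $\|\nabla^j\psi\|_\infty\le C_jK^{j-2}\sigma$. Since $s\ge2d+6$ and $w\le CK^2$,
$$K\sigma^3\le Cw^{-2}K^{-2s-d/2-1},\qquad w^2\sigma\le C. \tag{13}$$
A bar over a function denotes its mean over the torus.

**Case 1: $hK^2\le1$.** Take $a^\alpha=I$ and $b^\alpha=K\nabla\psi$. This lies in $\Theta_{\rm rev}$ for small $c_0$, and (i) is immediate.

Observe the whole path. By Girsanov's theorem,
$$E_\circ Z_\alpha Z_{\alpha'}=E\exp\int_0^t\gamma(X_{t'})\,dt',\qquad\gamma=\tfrac12b^\alpha\cdot b^{\alpha'},$$
where on the right $X$ has generator $\tilde L=\Delta+(b^\alpha+b^{\alpha'})\cdot\nabla$.

The mean-zero solution of $\Delta\chi=\bar\gamma-\gamma$ satisfies $\|\chi\|_{C^1}\le C\|\gamma\|_\infty\le C\sigma^2$. Hence
$$(\tilde L+\gamma)(1+\chi)\le(\bar\gamma+C\sigma^3)(1+\chi).$$
By Itô's formula, the expectation is at most $(1+C\sigma^2)e^{t(\bar\gamma+C\sigma^3)}$. Now $\bar\gamma=\sum_k|k|^2\alpha_k\alpha_k'/(2K^2)$ and $w\le2$, so (13) gives (ii).

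**Case 2: $hK^2>1$.** Observe the lift of $X$ to $\mathbb R^d$ at the times $ih$. Under $\theta_\circ$, the increments have density $p_\circ(z)=(4\pi h)^{-d/2}e^{-|z|^2/4h}$.

*Step 1: construction.* Let $\mathbf e$ be the first coordinate vector and put $\Phi(x)=x+\psi(x)\mathbf e$. This is a diffeomorphism with Jacobian $J=1+\partial_1\psi$. Set
$$a^\alpha=(D\Phi)^{-1}(D\Phi)^{-\top},\qquad b^\alpha=\operatorname{div}a^\alpha .$$
The generator $\nabla\cdot(a^\alpha\nabla)$ is reversible. Since $\|\nabla\psi\|_{H^{s+1}}\le Cc_0$ and $H^{s+1}$ is an algebra, $\theta^\alpha\in\Theta_{\rm rev}$ for small $c_0$. Expanding in $\nabla\psi$ gives
$$b^\alpha=-(\Delta\psi)\mathbf e-\nabla\partial_1\psi+O(\sigma^2).$$
The first coordinate of this expansion yields (i).

Changing variables in the Dirichlet form shows that $\Phi(X)$ has generator
$$\varpi^{-1}\nabla\cdot(\varpi\nabla)=\varpi^{-1/2}(\Delta-V)\varpi^{1/2},$$
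where $\varpi=(1/J)\circ\Phi^{-1}$ and $V=\frac12\Delta\log\varpi+\frac14|\nabla\log\varpi|^2$. By the Feynman–Kac formula, $X$ has transition density
$$p_\alpha(x,y)=\sqrt{J(x)J(y)}\;p_\circ(\Phi(y)-\Phi(x))\;E^{\Phi(x)\to\Phi(y)}\exp\Big(-\int_0^hV(\mathsf B_t)\,dt\Big).$$
Here $\mathsf B$ is the bridge of duration $h$ for the generator $\Delta$.

*Step 2: expansion of the density.* The chain rule gives
$$V=-\tfrac12(\Delta\partial_1\psi)\circ\Phi^{-1}+O(\sigma^2)=O(K\sigma).$$
The function $\Delta\partial_1\psi$ has Lipschitz constant $O(K^2\sigma)$, and $\Phi$ moves points by $O(\sigma/K^2)$. We may therefore omit $\Phi^{-1}$, and shift the bridge to run from $x$ to $y$, at a cost $O(\sigma^2)$ in the integrand. With $z=y-x$, and using $K^{-2}<h$, we obtain uniformly in $x,y$
$$\log\frac{p_\alpha(x,y)}{p_\circ(z)}=S_\alpha(x,z)+O(hw\sigma^2),$$
where
$$S_\alpha=\frac12\Big[\partial_1\psi(x)+\partial_1\psi(y)+\int_0^hE^{x\to y}\Delta\partial_1\psi(\mathsf B_t)\,dt\Big]-\frac{z_1(\psi(y)-\psi(x))}{2h}.$$

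The three terms in the bracket nearly cancel. To see this, note that $\int_0^hE^{x\to y}e^{ik\cdot\mathsf B_t}dt=e^{ik\cdot x}F_k(z)$, where
$$F_k(z)=\int_0^he^{itk\cdot z/h-|k|^2t(h-t)/h}\,dt .$$
On $[0,h/2]$, the integrand differs from $e^{-|k|^2t}$ by at most $e^{-|k|^2t/2}(|k||z|t+|k|^2t^2)/h$. The integral over $[h/2,h]$ equals $e^{ik\cdot z}$ times the conjugate of the integral over $[0,h/2]$. Hence
$$\big|1+e^{ik\cdot z}-|k|^2F_k(z)\big|\le C\Big(\frac{|z|}{hK}+\frac1{hK^2}\Big).$$
It follows that
$$S_\alpha(x,z)=\operatorname{Re}\sum_{k\in\mathcal I}\sqrt2\,\alpha_ke^{ik\cdot x}N_k(z),\qquad|N_k(z)|\le\frac{C(|z|+\sqrt h)}{w}, \tag{14}$$
with $N_k$ independent of $\alpha$.

Put $\Xi_\alpha=p_\alpha/p_\circ-1$. Exponentiating, and using the Gaussian tails of $p_\circ$ and (13), we get uniformly in $x$
$$\|\Xi_\alpha-S_\alpha\|_{L^2(p_\circ)}\le Chw\sigma^2,\qquad\|\Xi_\alpha\|_{L^2(p_\circ)}\le C\sqrt h\,\sigma/w. \tag{15}$$

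*Step 3: the second moment.* Let $\gamma(x)=h^{-1}\int\Xi_\alpha\Xi_{\alpha'}\,p_\circ\,dz$. Then $\|\gamma\|_\infty\le C\sigma^2$. By (14), (15) and orthogonality in $x$,
$$\bar\gamma=w^{-2}\sum_k\gamma_k\alpha_k\alpha_k'+O(\sigma^3),\qquad\gamma_k=\frac{w^2}h\int|N_k|^2p_\circ\,dz\le C .$$
Define the positive operator
$$Q\phi(x)=\int(1+\Xi_\alpha)(1+\Xi_{\alpha'})\,\phi(x+z)\,p_\circ(z)\,dz.$$
Then $E_\circ Z_\alpha Z_{\alpha'}=Q^{t/h}1$, evaluated at the starting point, and $Q1=1+h\gamma$.

Let $\chi=h\sum_{j\ge0}P^{\theta_\circ}_{jh}(\gamma-\bar\gamma)$, so that $\|\chi\|_\infty\le C\sigma^2$. By (15), $Q\chi=\chi-h(\gamma-\bar\gamma)+O(\sqrt h\,\sigma^3)$. Since $\sqrt h\le hK$,
$$Q(1+\chi)\le e^{h(\bar\gamma+CK\sigma^3)}(1+\chi).$$
Iterating this inequality and using (13) proves (ii).

**Known volatility, $d\ge2$.** Only Case 2 needs a different family. Take $a^\alpha=I$ and
$$b^\alpha=\sum_k\alpha_k\sqrt2\cos(k\cdot x)\,\mathbf n_k,$$
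with unit vectors $\mathbf n_k\perp k$. Property (i) is immediate.

By the Itô isometry, the Girsanov density on $[0,h]$ equals $1+\frac12\int_0^hb^\alpha\cdot dX$ up to an $L^2$ error $O(h\sigma^2)$. Condition on the increment $z$. The processes $k\cdot X$ and $\mathbf n_k\cdot X$ are independent, so the linear term has the form (14) with
$$N_k(z)=\frac{\mathbf n_k\cdot z}{2h}F_k(z).$$
Since $|F_k|\le4/|k|^2$, both (14) and (15) hold. Step 3 applies unchanged. ∎

In what follows, $\vartheta\in(0,c_0]$ is a small constant and $\mathcal A=\{\pm\vartheta K^{-s}|\mathcal I|^{-1/2}\}^{\mathcal I}$.

**Lower bound in Theorem 2.** Take $K=K_1$ and $t=T$, so that $T/w^2=K^{2s+d}$. For $\alpha\in\mathcal A$, the Kullback–Leibler divergence of the law under $\theta^\alpha$ from the law under $\theta_\circ$ is at most
$$\log E_\circ Z_\alpha^2\le(C\vartheta^2+o(1))K^d.$$
By the Varshamov–Gilbert lemma and (i), $\mathcal A$ contains at least $2^{|\mathcal I|/8}$ points whose drifts are $c\vartheta K^{-s}$ apart. For small $\vartheta$, Fano's lemma [15, Ch. 2] gives the claim. ∎

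**Lower bound in Theorem 3.** We use Ingster's mixture method [7]. Take $K=K_2$, so that $T/w^2=K^{2s+d/2}$. The null configuration has parameter $\theta_\circ$ throughout. The alternative changes from $\theta_\circ$ to $\theta^\alpha$ at $\tau=h\lfloor n/2\rfloor$, with $\alpha$ uniform on $\mathcal A$. By (i), these alternatives eventually belong to $H_1$ if $\kappa/\rho\to0$.

By (ii), the likelihood ratio of the mixture has second moment at most
$$(1+o(1))\cosh\big(C\vartheta^2K^{d/2}/|\mathcal I|\big)^{|\mathcal I|}\le(1+o(1))e^{C\vartheta^4}.$$
Hence $\liminf\mathcal R(\kappa)\ge1-\frac12(e^{C\vartheta^4}-1)^{1/2}$. Let $\vartheta\downarrow0$. ∎

**Lower bound in Theorem 4.** Define $K$ by $c_0K^{-s}=2\kappa$, and take any $\alpha$ with $|\alpha|=2\kappa$. Then $K\to\infty$, and eventually $\|b^\alpha\|\ge\kappa$. Put
$$t=h\lfloor\vartheta w^2K^{2s}/h\rfloor\asymp\vartheta\,\ell(\kappa).$$
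Since $\kappa/r\to\infty$, eventually $K\le K_1$, and so $t\le\vartheta TK_1^{-d}=o(T)$.

Compare a change from $\theta_\circ$ to $\theta^\alpha$ at $\tau=h\lfloor n/2\rfloor$ with the same change at $\tau+t$. The two dynamics differ only on $[\tau,\tau+t]$. By (ii), the $\chi^2$ divergence between the laws of the data is at most $e^{C\vartheta}-1+o(1)$. For small $\vartheta$, their total variation distance is therefore at most $1/3$. Under one of the two, any estimator errs by at least $t/2$ with probability at least $1/3$. ∎

## References

1. G. S. Alberti, D. Barnes, A. Jambhale, R. Nickl. On low frequency inference for diffusions without the hot spots conjecture. arXiv:2410.19393.
2. D. G. Aronson. Non-negative solutions of linear parabolic equations. *Ann. Scuola Norm. Sup. Pisa* 22 (1968).
3. J. Chorowski. Nonparametric volatility estimation in scalar diffusions: optimality across observation frequencies. arXiv:1507.07139.
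4. M. Giordano, K. Ray. Nonparametric Bayesian inference for reversible multi-dimensional diffusions. arXiv:2012.12083.
5. E. Gobet, M. Hoffmann, M. Reiß. Nonparametric estimation of scalar diffusions based on low frequency data. *Ann. Statist.* 32 (2004).
6. M. Hoffmann. Adaptive estimation in diffusion processes. *Stochastic Process. Appl.* 79 (1999).
7. Yu. Ingster, I. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, 2003.
8. I. Negri, Y. Nishiyama. Z-process method for change point problems with applications to discretely observed diffusion processes. *Stat. Methods Appl.* 26 (2017).
9. R. Nickl. Consistent inference for diffusions from low frequency measurements. *Ann. Statist.* 52 (2024).
10. R. Nickl, K. Ray. Nonparametric statistical inference for drift vector fields of multi-dimensional diffusions. *Ann. Statist.* 48 (2020).
11. T. Noguchi, T. Ogihara. Drift estimation for a multi-dimensional Lévy-driven stochastic differential equation using deep neural networks. arXiv:2610.09813.
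12. A. Oga, Y. Koike. Drift estimation for a multi-dimensional diffusion process using deep neural networks. *Stochastic Process. Appl.* 170 (2024).
13. A. Pazy. *Semigroups of Linear Operators and Applications to Partial Differential Equations.* Springer, 1983.
14. P. C. B. Phillips. The problem of identification in finite parameter continuous time models. *J. Econometrics* 1 (1973).
15. A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
16. Y. Tonaki, Y. Kaino, M. Uchida. Adaptive tests for parameter changes in ergodic diffusion processes from discrete observations, arXiv:2004.13998; and Estimation for change point of discretely observed ergodic diffusion processes, arXiv:2102.06871.
17. Y. Tonaki, M. Uchida. Change point inference in ergodic diffusion processes based on high frequency data. arXiv:2104.11438.
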